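# Deformations of Hilbert schemes of points on singular curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend to singular curves the theorem of Kempf and Fantechi on deformations of symmetric products. Let $C$ be a connected reduced projective complex curve with planar singularities and globally generated dualizing sheaf, and let $n\ge2$. We prove that the deformation space of $C$ embeds in that of its Hilbert scheme $C^{[n]}$, and we compute the number of extra first-order deformations of $C^{[n]}$. This number does not depend on $n$.

If $C$ is integral of geometric genus at least 3, the number is zero whatever the planar singularities are, so every deformation of $C^{[n]}$ comes from one of $C$. For a stable curve, the same conclusion holds exactly when there is no separating node and the canonical map sends no component onto a line.

## 1. Introduction

Let $C$ be a connected reduced projective curve over $\mathbf C$, of arithmetic genus $g$. Fix $n\ge2$, and let $C^{[n]}$ be the Hilbert scheme of subschemes of length $n$. When $C$ is smooth, $C^{[n]}$ is the symmetric product. Kempf [14] proved that, if $C$ is also nonhyperelliptic, then $C$ and $C^{[n]}$ have the same deformations. Fantechi [10] proved that, among smooth curves with $g\ge2$, this holds exactly when $g\ge3$. The comparison theorem of (2.1) treats curves with planar singularities. As far as we know, no singular case has been treated before.

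For such curves, $C^{[n]}$ is a reduced local complete intersection of dimension $n$, and it varies flatly with $C$; see [1], and see [13] for recent work on these schemes. If $C$ is singular, then $C^{[n]}$ is singular in codimension 1. The theorem says that, when $\omega_C$ is globally generated, $C^{[n]}$ has exactly
$$h^0(\mathcal T_C\otimes\mathcal Q)$$
more first-order deformations than $C$. Here $\mathcal T_C$ is the sheaf of derivations, and $\mathcal Q$ is the dual of the kernel of $H^0(\omega_C)\otimes\mathcal O_C\to\omega_C$.

Consider first an integral curve. By Corollary (4.2), there are no extra deformations if the maximal semi-abelian quotient of its Jacobian has dimension at least 3. This covers every such curve of geometric genus at least 3, and every nodal one with $g\ge3$. No lower bound on $g$ alone will do; see Remark (4.3).

Consider next a stable curve. Corollary (4.4) gives a complete answer. A separating node always produces extra first-order deformations. If there is no such node, there is one extra direction for each component that the canonical map sends onto a line. Fantechi's exception in genus 2 is the simplest instance.

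We do not determine which of the extra first-order deformations of a singular $C^{[n]}$ are obstructed.

Here is the idea of the proof. For smooth $C$, the tangent bundle of $C^{[n]}$ is the direct image of the normal bundle of the universal divisor, and that divisor is $C^{[n-1]}\times C$. For singular $C$, the universal subscheme is neither a Cartier divisor nor a product. We therefore embed $C$ in a smooth surface, and express the tangent complex of $C^{[n]}$ through Ext groups of the universal ideal, computed on the surface. Universal ideals are used in a similar way for smooth varieties in [3]; see [11] for earlier work on surfaces. We then pull back to the nested Hilbert scheme and push down to $C^{[n-1]}\times C$. All terms involving the surface either cancel, or assemble into the tangent complex of $C$, or vanish for a suitable choice of surface. What remains is a computation on $C$.

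Section 2 states the theorem and proves that no deformation of $C$ becomes trivial on $C^{[n]}$. Section 3 computes the direct images that we need. Section 4 completes the proof and treats integral curves and stable curves.

## 2. Comparison

**(2.1)** *Statement.* From now on, $C$ is a connected reduced projective complex curve whose singularities have embedding dimension 2. Set $\omega:=\omega_C$.

By [2], $C$ lies on a smooth projective surface $S$. Inside the smooth $2m$-fold $S^{[m]}$, the scheme $C^{[m]}$ is the zero scheme of a section of the tautological bundle $\mathcal O(C)^{[m]}$, of rank $m$. The subschemes of $S$ of length $l$ supported at a given point form a variety of dimension $l-1$ by [4]. So the subschemes meeting the singular locus of $C$ form a subset of $C^{[m]}$ of dimension less than $m$. Hence $C^{[m]}$ is a reduced local complete intersection of pure dimension $m$. The same description applies locally in families, and shows that the relative Hilbert scheme of a deformation of $C$ is flat.

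For a projective local complete intersection $X$, let $\mathbb T_X$ be its tangent complex, and set $T^i(X):=\mathbb H^i(X,\mathbb T_X)$. Then $T^1(X)$ is the tangent space to the base $\operatorname{Def}(X)$ of the formal miniversal deformation. For example,
$$\mathbb T_C=[\,T_S|_C\to\mathcal O_C(C)\,]$$
in degrees 0 and 1. Its cohomology sheaves are $\mathcal T_C$ and a sheaf of finite length. So $\mathbb H^2(\mathbb T_C\otimes\mathcal F)=0$ for every locally free $\mathcal F$. In particular, $\operatorname{Def}(C)$ is smooth.

Forming the relative Hilbert scheme gives a map $\operatorname{Def}(C)\to\operatorname{Def}(C^{[n]})$, with differential
$$\kappa\colon T^1(C)\to T^1(C^{[n]}).$$
Finally, let
$$e\colon\omega^{-1}\to H^1(\mathcal O_C)\otimes\mathcal O_C$$
be the transpose of the evaluation map, and $\mathcal Q$ its cokernel. If $\omega$ is globally generated, then $\mathcal Q$ is locally free of rank $g-1$, with determinant $\omega$.

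**Theorem** (Comparison). *Assume that $\omega$ is globally generated, and let $n\ge2$. Then $\kappa$ is injective, and*
$$\dim T^1(C^{[n]})=\dim T^1(C)+h^0(\mathcal T_C\otimes\mathcal Q).$$
*Moreover, $\operatorname{Def}(C)\to\operatorname{Def}(C^{[n]})$ is an isomorphism if and only if $H^0(\mathcal T_C\otimes\mathcal Q)=0$.*

**Proposition (2.2)** (Injectivity). *If $\omega$ is globally generated, then $\kappa$ is injective.*

**Proof.** Let $C_\varepsilon$ be a first-order deformation whose relative Hilbert scheme is a trivial deformation. Let $W\subset C^{[n-1]}\times C$ be the open set of pairs $(D,y)$ with $y\notin D$. The union map $W\to C^{[n]}$ is étale, and so is its analogue for $C_\varepsilon$.

Take $D$ supported in the smooth locus and $y$ singular. Near $(D,y)$, the induced deformation of $W$ is trivial, and it is the product of $C_\varepsilon$ with a smooth scheme. So the local class of $C_\varepsilon$ at $y$ vanishes. Thus $C_\varepsilon$ is locally trivial.

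Cover $C$ by affine open sets $U_i$ such that any $n$ points lie in one of them. Represent $C_\varepsilon$ by a cocycle $\xi_{ij}$ of vector fields. The $U_i^{[n]}$ cover $C^{[n]}$. By hypothesis, the cocycle induced on this covering has the form $w_i-w_j$, where $w_i$ is a vector field on $U_i^{[n]}$. Pull $w_i$ back to $W$, and let $v_i$ be its component along the factor $C$. Then $v_i-v_j=\xi_{ij}$.

Fix $j$. As $i$ varies, the sections $v_i-\xi_{ij}$ glue to a section $u_j$ of the pullback of $\mathcal T_C$ to $W\cap(C^{[n-1]}\times U_j)$. Moreover, $u_j-u_k=\xi_{jk}$.

Fix a smooth point $y\in U_j$, and an effective divisor $E$ of degree $n-2$ supported at smooth points other than $y$. The function
$$c\mapsto u_j(E+c,\,y)\in T_yC$$
is regular on $C-\{y\}$. It has at most a simple pole at $y$. Indeed, let $z_1,z_2$ be the values of a local coordinate at two points near $y$. A regular vector field $w$ on the symmetric product satisfies
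$$w(z_1)=\frac{z_1\,w(z_1+z_2)-w(z_1z_2)}{z_1-z_2}.$$
Now $h^0(\mathcal O_C(y))=1$, because $y$ is not a base point of $\omega$. So the function is constant.

Moving one point at a time, we see that $u_j(D,y)$ is the same for all $D$ supported at smooth points other than $y$. Since $\mathcal T_C$ is torsion-free, the vector fields $u_j(D,\cdot)$ on the sets $U_j-D$ glue to a vector field on $U_j$. Hence $\xi_{ij}$ is a coboundary. ∎

## 3. The nested Hilbert scheme

**(3.1)** *On the surface.* Fix $m\ge1$. Let $\mathcal Z_m\subset S^{[m]}\times S$ be the universal subscheme, and $\mathcal J_m$ its ideal. Let $H$ be the scheme of pairs $D'\subset D$ of subschemes of $S$ of lengths $m-1$ and $m$. The kernel of $\mathcal O_D\to\mathcal O_{D'}$ defines a map $y\colon H\to S$ and an invertible sheaf $\ell$ on $H$. Let $a$ and $b$ send a pair to $D$ and to $D'$, and set
$$\rho:=(b,y)\colon H\to S^{[m-1]}\times S,\qquad \sigma:=(a,y)\colon H\to\mathcal Z_m.$$
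We use the following known facts.

1. The scheme $H$ is smooth and irreducible of dimension $2m$. The pairs supported at a given point form a subset of dimension $m-1$. See [6] and [8].
2. The map $\rho$ identifies $H$ with $\mathbf P(\mathcal J_{m-1})$, and with the blowup along $\mathcal Z_{m-1}$. Moreover, $\ell=\mathcal O(1)$ is the ideal of the exceptional divisor. See [8] and [7, §1].
3. The map $\sigma$ is birational, and $\mathcal Z_m$ has rational singularities. See [16].

Locally, $\mathcal J_{m-1}$ has a resolution $0\to\mathcal O^r\to\mathcal O^{r+1}$. So $H$ is cut out of a $\mathbf P^r$-bundle by a regular sequence of $r$ linear forms. The Koszul complex, adjunction and duality yield
$$R\rho_*\mathcal O=\mathcal O,\qquad R\rho_*\ell=\mathcal J_{m-1},\qquad \rho^!\mathcal O=\ell^{-1},\qquad R\rho_*\ell^{-1}=\mathcal O.\tag{3.1.1}$$
The last sheaf is generated by the inclusion $s\colon\ell\to\mathcal O$.

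The canonical sheaf of $S^{[m]}$ is pulled back from the sheaf on the symmetric product defined by $\omega_S^{\boxtimes m}$. So its pullback under $a$ agrees with the pullback under $\rho$ of the canonical sheaf of $S^{[m-1]}\times S$. Hence $a^!\mathcal O=\ell^{-1}$ as well. Fact 3 and duality now give
$$R\sigma_*\mathcal O=\mathcal O_{\mathcal Z_m},\qquad R\sigma_*\ell^{-1}=\omega_{\mathcal Z_m/S^{[m]}}.\tag{3.1.2}$$

Return to $C$. Let $Z_m\subset C^{[m]}\times C$ be the universal subscheme, $\mathcal I_m$ its ideal, and $\mathcal W_m$ the relative dualizing sheaf of the finite flat map $Z_m\to C^{[m]}$. Denote the two projections of $C^{[m]}\times C$ by $p$ and $q$. We often omit pullbacks from $C$ and $S$ in the notation.

By duality, $R\mathcal Hom(\mathcal O_{Z_m},\mathcal O)=\mathcal W_m\otimes\omega^{-1}[-1]$ on $C^{[m]}\times C$. So $R\mathcal Hom(\mathcal I_m,\mathcal O)$ is a torsion-free sheaf $\mathcal I_m^*$, and there is an exact sequence
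$$0\to\mathcal O\to\mathcal I_m^*\to\mathcal W_m\otimes\omega^{-1}\to0.\tag{3.1.3}$$

**Lemma (3.2).** *Set $Y:=a^{-1}C^{[m]}$. The induced maps $\sigma\colon Y\to Z_m$ and $\rho\colon Y\to C^{[m-1]}\times C$ satisfy*
$$R\sigma_*\mathcal O_Y=\mathcal O_{Z_m},\qquad R\sigma_*\ell^{-1}=\mathcal W_m,\qquad R\rho_*\mathcal O_Y=\mathcal O,\qquad R\rho_*\ell^{-1}=\mathcal I_{m-1}^*.$$
*The last identification respects the natural trivializations off $Z_{m-1}$.*

**Proof.** For $m=2$, the third formula is a case of a lemma of Esteves, Gagné and Kleiman [9, §3]. As they do, we realize $Y$ as a Cartier divisor on a scheme built from the surface.

Set $Y':=b^{-1}C^{[m-1]}$. Fact 1 and the count in (2.1) give $\dim Y\le m$. Also $\dim Y'\le m+1$. Indeed, the locus where $y\notin D'$ has dimension $m+1$. The locus where $y\in D'$ is a smooth point of $C$ has dimension at most $m$, since the fibers of $\rho$ there are lines. The rest has dimension at most $m-1$ by Fact 1.

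Hence the regular sections defining $C^{[m]}$ and $C^{[m-1]}$ remain regular on $H$. The sheaves on the right in (3.1.1) and (3.1.2) that occur as direct images are flat over the Hilbert schemes. So, by Tor-independent base change, (3.1.2) restricts to $Y$ and (3.1.1) restricts to $Y'$. This proves the first two formulas.

Let $f$ be the equation of $C$. On $C^{[m-1]}\times S$, it is a section of $\mathcal J_{m-1}(C)$. So it induces a section $\tilde f$ of $\ell(C)$ on $Y'$, with $s\tilde f=f$. The zero scheme of $\tilde f$ is $Y$. It is a Cartier divisor, because $Y'$ is Cohen–Macaulay of pure dimension $m+1$. Push forward the sequences
$$0\to\ell^{\,j-1}(-C)|_{Y'}\to\ell^{\,j}|_{Y'}\to\ell^{\,j}|_Y\to0$$
for $j=0,1$. We find
$$R\rho_*\mathcal O_Y=\mathcal O/(f)=\mathcal O_{C^{[m-1]}\times C},\qquad R\rho_*(\ell|_Y)=\mathcal J_{m-1}/(f)=\mathcal I_{m-1}.$$

By adjunction, $Y$ has relative dualizing complex $\mathcal O_Y(C)[-1]$ over $C^{[m-1]}\times S$. Hence its relative dualizing complex over $C^{[m-1]}\times C$ is isomorphic to $\mathcal O_Y$. The trace map is an isomorphism, being dual to $\mathcal O\to R\rho_*\mathcal O_Y$. Normalize it to send 1 to 1. Duality then gives $R\rho_*\ell^{-1}=R\mathcal Hom(\mathcal I_{m-1},\mathcal O)$, compatibly with the trivializations. ∎

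**Lemma (3.3).** *Let $h_m\colon C^{[m]}\to C^m/\mathfrak S_m$ be the Hilbert–Chow map. Then $Rh_{m*}\mathcal O=\mathcal O$. Consequently, $H^i(C^{[m]},\mathcal O)=\bigwedge^iH^1(\mathcal O_C)$ for $0\le i\le m$.*

**Proof.** Use induction on $m$. Let $\pi\colon(C^{m-1}/\mathfrak S_{m-1})\times C\to C^m/\mathfrak S_m$ be the natural finite map. On $Y$, we have
$$h_m\circ a=\pi\circ(h_{m-1}\times1)\circ\rho.\tag{3.3.1}$$
The trace makes $\mathcal O_{C^{[m]}}$ a direct summand of $p_*\mathcal O_{Z_m}=Ra_*\mathcal O_Y$. By Lemma (3.2) and induction, $Rh_{m*}\mathcal O$ is therefore a direct summand of $\pi_*\mathcal O$.

So the higher direct images vanish, and the local sections of $h_{m*}\mathcal O$ are regular functions on open sets of $C^m$. These functions are symmetric on a dense open set, hence everywhere. This proves the first assertion. The second follows from the Künneth formula. ∎

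For $\alpha\in H^1(\mathcal O_C)$, let $\alpha_m\in H^1(C^{[m]},\mathcal O)$ be the class corresponding to $\sum\operatorname{pr}_i^*\alpha$. Through these classes, the algebra $\Lambda:=\bigwedge^\bullet H^1(\mathcal O_C)$ acts on the sheaves $R^\bullet q_*(-)$. Set
$$\mathcal K_m:=Rq_*\mathcal I_m^*;$$
in particular, $\mathcal K_0=\mathcal O_C$.

**Lemma (3.4).** *Let $m\ge1$.*

(1) *There is an exact triangle on $C$,*
$$R\Gamma(C^{[m]},\mathcal O)\otimes\mathcal O_C\to\mathcal K_m\to\mathcal K_{m-1}\otimes\omega^{-1},\tag{3.4.1}$$
*whose connecting map $\partial$ on cohomology sheaves is $\Lambda$-linear up to sign.*

(2) *There is a nonzero $t\in\mathbb H^0(\mathcal K_{m-1})$ such that $\partial\circ t\colon\omega^{-1}\to H^1(\mathcal O_C)\otimes\mathcal O_C$ equals $\pm e$.*

(3) *If $\omega$ is globally generated, then the first map in (3.4.1) induces isomorphisms $\bigwedge^i\mathcal Q\cong\mathcal H^i(\mathcal K_m)$ for $0\le i\le m$. The other cohomology sheaves vanish.*

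**Proof.** Computing $Ry_*\ell^{-1}$ on $Y$ in two ways by Lemma (3.2), we get $Rq_*\mathcal W_m=\mathcal K_{m-1}$. So (3.1.3) gives the triangle. By (3.3.1), we have $a^*\alpha_m=b^*\alpha_{m-1}+y^*\alpha$. The class $y^*\alpha$ acts as zero on the sheaves $R^iy_*\ell^{-1}$, because $\alpha$ vanishes locally on $C$. Hence the identification is $\Lambda$-linear on cohomology sheaves, and (1) follows.

For (2), let $t$ be the trace of $Z_m$ over $C^{[m]}$, viewed as a section of $\mathcal W_m$. It suffices to compare $\partial\circ t$ and $e$ on a dense open subset of $C$. Fix an effective divisor $E$ of degree $m-1$ in the smooth locus, and let $U$ be the smooth locus minus $E$. Define $\iota\colon C\to C^{[m]}$ by $c\mapsto E+c$. Then $\iota^*\alpha_m=\alpha$.

Over $U$, the subscheme $Z_m$ is a relative Cartier divisor, and its pullback to $C\times U$ is the diagonal $\Delta$. So (3.1.3) pulls back to
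$$0\to\mathcal O\to\mathcal O(\Delta)\to\mathcal O_\Delta(\Delta)\to0,$$
and $t$ pulls back to 1. By the residue pairing, the connecting map of this sequence is $\pm e$. Thus (2) holds.

Prove (3) by induction; it is trivial for $m=0$. If it holds for $m-1$, then $\mathcal H^0(\mathcal K_{m-1})=\mathcal O_C$, and $t$ is a nonzero constant. By (1) and (2), for $0\le i<m$, the map
$$\partial\colon\textstyle\bigwedge^i\mathcal Q\otimes\omega^{-1}\to\bigwedge^{i+1}H^1(\mathcal O_C)\otimes\mathcal O_C$$
is a nonzero multiple of the exterior product with $e$. Since $e$ vanishes nowhere, this map is injective with cokernel $\bigwedge^{i+1}\mathcal Q$. ∎

**Proposition (3.5).** *For $n\ge2$ and $i=0,1$, there is an isomorphism*
$$T^i(C^{[n]})\cong\mathbb H^i(C,\ \mathcal K_{n-1}\otimes\mathbb T_C).$$

**Proof.** Blowing up $S$ at a smooth point of $C$ leaves $C$ unchanged, and raises the degree of $\omega_S$ on the component through that point. The sheaf $\mathcal H^0(\mathcal K_{n-1})$ is torsion-free and does not depend on $S$. So we may choose $S$ with $\mathbb H^0(\mathcal K_{n-1}\otimes\omega_S^{-1})=0$. Since $Rq_*\mathcal W_n=\mathcal K_{n-1}$, this says that
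$$H^0(\mathcal W_n\otimes\omega_S^{-1})=0\quad\text{and}\quad H^0(\mathcal I_{n-1}^*\otimes\omega_S^{-1})=0.\tag{3.5.1}$$

Set $X:=C^{[n]}$, and let $p$ also denote the projection $X\times S\to X$. On $X\times S$, there is an exact sequence
$$0\to\mathcal O(-C)\xrightarrow{\,f\,}\mathcal J_n\to\mathcal I_n\to0.$$
Its terms are flat over $X$, so they are perfect.

Consider $Rp_*R\mathcal Hom(\mathcal J_n,\mathcal O_{Z_n})$. Its fibers have cohomology of dimensions $2n$ and $n$ in degrees 0 and 1, and none in other degrees. Its cohomology sheaves are the vector bundles
$$T_{S^{[n]}}|_X\quad\text{and}\quad p_*\mathcal Ext^2(\mathcal O_{Z_n},\mathcal O_{Z_n})=p_*(\mathcal W_n\otimes\omega_S^{-1}).$$
Evaluation at $f$ maps the first bundle to $p_*\mathcal O_{Z_n}(C)$. This map is the derivative of the section defining $X$, so the resulting two-term complex is $\mathbb T_X$. Hence there is an exact triangle
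$$\mathbb T_X\to Rp_*R\mathcal Hom_{X\times S}(\mathcal I_n,\mathcal O_{Z_n})\to p_*(\mathcal W_n\otimes\omega_S^{-1})[-1].$$
By (3.5.1), it gives
$$T^i(X)\cong\operatorname{Ext}^i_{X\times S}(\mathcal I_n,\mathcal O_{Z_n})\quad\text{for }i=0,1.\tag{3.5.2}$$

Take $Y$ as in Lemma (3.2), with $m=n$, and let $\gamma\colon Y\to Y\times S$ be the graph of $y$. Pull the two universal ideals back to $Y\times S$. They fit into an exact sequence
$$0\to\mathcal I_n\to\mathcal I_{n-1}\to\gamma_*\ell\to0.$$
Apply the contravariant functor $\mathcal F\mapsto R\rho_*\bigl((L\gamma^*\mathcal F)^\vee\bigr)$, where $\vee$ denotes the derived dual. We obtain an exact triangle on $C^{[n-1]}\times C$,
$$\mathcal A\xrightarrow{\,\varphi\,}\mathcal B\to\mathcal G,$$
whose terms come from $\gamma_*\ell$, $\mathcal I_{n-1}$ and $\mathcal I_n$, in that order. Since $R\sigma_*\mathcal O_Y=\mathcal O_{Z_n}$, the projection formula gives
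$$\mathbb H^i(\mathcal G)=\operatorname{Ext}^i_{X\times S}(\mathcal I_n,\mathcal O_{Z_n}).\tag{3.5.3}$$

The cohomology sheaves of $(L\gamma^*\gamma_*\ell)^\vee$ are $\ell^{-1}\otimes\bigwedge^jT_S$. So Lemma (3.2) gives
$$\mathcal H^0(\mathcal A)=\mathcal I_{n-1}^*,\qquad\mathcal H^1(\mathcal A)=\mathcal I_{n-1}^*\otimes T_S,\qquad\mathcal H^2(\mathcal A)=\mathcal I_{n-1}^*\otimes\omega_S^{-1}.$$

Since $R\rho_*\mathcal O_Y=\mathcal O$, the complex $\mathcal B$ is the dual of the derived restriction of $\mathcal I_{n-1}$ from $C^{[n-1]}\times S$ to $C^{[n-1]}\times C$. That restriction has cohomology $\mathcal I_{n-1}$ in degree 0 and $\mathcal I_{n-1}(-C)$ in degree $-1$. Therefore
$$\mathcal H^0(\mathcal B)=\mathcal I_{n-1}^*,\qquad\mathcal H^1(\mathcal B)=\mathcal I_{n-1}^*(C).$$
All other cohomology sheaves of $\mathcal A$ and $\mathcal B$ vanish.

These sheaves are torsion-free. So the maps $\mathcal H^j(\varphi)$ are determined on the dense open set $W$ where $y\notin D'$. Over $W$, the map $\rho$ is an isomorphism, and near the graph, $\mathcal I_{n-1}\to\gamma_*\ell$ is the restriction map $\mathcal O_{W\times C}\to\gamma_*\mathcal O_W$. Comparing Koszul resolutions shows that $\mathcal H^0(\varphi)$ is the identity, and that $\mathcal H^1(\varphi)$ is induced, up to sign, by $df\colon T_S|_C\to\mathcal O_C(C)$.

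It follows that the cone of $\tau_{\le1}\mathcal A\to\mathcal B$ is $\mathcal I_{n-1}^*\otimes\mathbb T_C$. So there is an exact triangle
$$\mathcal I_{n-1}^*\otimes\mathbb T_C\to\mathcal G\to\mathcal I_{n-1}^*\otimes\omega_S^{-1}[-1].$$
By (3.5.1), its first map is an isomorphism on $\mathbb H^0$ and $\mathbb H^1$. Combine this with (3.5.2) and (3.5.3), and push forward to $C$. ∎

## 4. Proof and applications

**(4.1)** *Proof of the comparison theorem.* The map $\kappa$ is injective by Proposition (2.2).

Since $n\ge2$, Lemma (3.4)(3) shows that $\mathcal K_{n-1}$ has locally free cohomology sheaves, equal to $\mathcal O_C$ in degree 0 and to $\mathcal Q$ in degree 1. So Proposition (3.5) yields an exact sequence
$$0\to\mathbb H^1(\mathbb T_C)\to T^1(C^{[n]})\to\mathbb H^0(\mathbb T_C\otimes\mathcal Q)\to\mathbb H^2(\mathbb T_C).$$
The last term vanishes, and $\mathbb H^0(\mathbb T_C\otimes\mathcal Q)=H^0(\mathcal T_C\otimes\mathcal Q)$. This proves the dimension formula.

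Hence $\kappa$ is bijective if and only if $H^0(\mathcal T_C\otimes\mathcal Q)=0$. In that case, the complete local ring of $\operatorname{Def}(C^{[n]})$ surjects onto that of $\operatorname{Def}(C)$. The latter is a power series ring of the same embedding dimension, so the surjection is an isomorphism. ∎

**Corollary (4.2).** *Assume that $C$ is integral, of geometric genus $\tilde g$. Let $r_x$ be the number of branches at $x\in C$, and set $r:=\sum_x(r_x-1)$. If $\tilde g+r\ge3$, then $\operatorname{Def}(C)\to\operatorname{Def}(C^{[n]})$ is an isomorphism for every $n\ge2$. In particular, $C^{[n]}$ is unobstructed.*

The number $\tilde g+r$ is the dimension of the maximal semi-abelian quotient of the Jacobian of $C$.

**Proof.** Here $g\ge3$, and $\omega$ is globally generated; see [5]. Set $\mathcal E:=\mathcal T_C\otimes\omega$. We first show that $h^0(\mathcal E)\le g-2$.

Let $\tau$ be the length of $\mathcal H^1(\mathbb T_C)$, the total Tjurina number. The complex $\mathbb T_C\otimes\omega$ has rank 1 and degree 0. So $\chi(\mathcal E)=1-g+\tau$. The Tjurina number is at most the Milnor number, so Milnor's formula [15, §10] gives $\tau\le2(g-\tilde g)-r$.

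By duality, $h^1(\mathcal E)=h^0(\mathcal T_C^*)$. Since $C$ is Gorenstein, $\mathcal T_C^*$ is $\Omega_C$ modulo torsion. Its sections are regular forms on the normalization, so $h^1(\mathcal E)\le\tilde g$. Altogether,
$$h^0(\mathcal E)\le g+1-(\tilde g+r)\le g-2.$$

We finish with the argument of Green's vanishing theorem [12, (3.a.1)]. Set $V:=H^0(\omega)$ and $\mathcal M:=\mathcal Q^*\subset V\otimes\mathcal O_C$. Then
$$\textstyle\mathcal T_C\otimes\mathcal Q=\mathcal E\otimes\bigwedge^{g-2}\mathcal M.\tag{4.2.1}$$
A section of this sheaf gives an element $u\in H^0(\mathcal E)\otimes\bigwedge^{g-2}V$. For each smooth point $c$, contracting $u$ with evaluation at $c$ gives an element whose coefficients in $H^0(\mathcal E)$ vanish at $c$.

Contract $u$ with the evaluations at $g-2$ general points. Since contractions anticommute, the result is a section of $\mathcal E$ vanishing at all these points. It is therefore zero. The evaluations span $V^*$, so $u=0$. Now apply the comparison theorem. ∎

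**Remark (4.3).** Let $C$ be integral with $g\ge2$. Then $\mathcal Q$ is globally generated of positive rank, so a nonzero vector field on $C$ forces $H^0(\mathcal T_C\otimes\mathcal Q)\ne0$. Thus $\kappa$ is not surjective for the plane curves $y^{d-1}z=x^d$ with $d\ge4$, although their arithmetic genus is unbounded.

Vector fields are not the only cause. By Riemann–Roch,
$$\chi(\mathcal T_C\otimes\mathcal Q)=(g-1)(\tau-3g+5).$$
A quartic with three cusps has no nonzero vector field, but this number is 4.

**Corollary (4.4).** *Let $C$ be a stable curve of genus $g\ge2$, and let $n\ge2$.*

(1) *If $C$ has no separating node, then $\kappa$ is injective. The dimension of its cokernel is the number of components of $C$ that the canonical map sends onto a line.*

(2) *If $C$ has a separating node, then $\kappa$ is not surjective.*

*Hence $\operatorname{Def}(C)\to\operatorname{Def}(C^{[n]})$ is an isomorphism if and only if $C$ has no separating node and no component is mapped canonically onto a line.*

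**Proof.** Let $\nu\colon\tilde C\to C$ be the normalization. Since $C$ is nodal, $\mathcal T_C=\nu_*\nu^*\omega^{-1}$.

In Case (1), $\omega$ is globally generated by [5]. By (4.2.1),
$$\textstyle H^0(\mathcal T_C\otimes\mathcal Q)=H^0\bigl(\tilde C,\ \nu^*\bigwedge^{g-2}\mathcal M\bigr).$$
Let $V_i\subset V$ consist of the sections vanishing on the component $C_i$. Over the normalization of $C_i$, a section of $\bigwedge^{g-2}\mathcal M$ is a constant element of $\bigwedge^{g-2}V$ killed by contraction with every point of $C_i$. So these sections form the space $\bigwedge^{g-2}V_i$.

Since $\omega$ is ample and globally generated, $\dim V_i\le g-2$. Equality holds exactly when the image of $C_i$ is a line. Thus (1) follows from the comparison theorem.

Consider Case (2). Set $\mathbb T_j:=\mathbb T_C\otimes\omega^{-j}$ for $j\ge0$. Since $\omega$ is ample, $\mathbb H^i(\mathbb T_j)=0$ for $i\ne1$. By induction on $m$, the triangle (3.4.1) gives $\mathbb H^0(\mathcal K_m\otimes\mathbb T_j)=0$. So, for $m\ge1$, it gives exact sequences
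$$0\to\mathbb H^1(\mathbb T_j)\to\mathbb H^1(\mathcal K_m\otimes\mathbb T_j)\to\mathbb H^1(\mathcal K_{m-1}\otimes\mathbb T_{j+1})\to H^1(\mathcal O_C)\otimes\mathbb H^1(\mathbb T_j).\tag{4.4.1}$$
The first map is induced by the section 1 of $\mathcal I_m^*$.

The same induction shows that $\mathbb H^0(\mathcal K_m\otimes\omega^{-j})=0$ for $j\ge1$, and that 1 spans $\mathbb H^0(\mathcal K_m)$. So the section $t$ of Lemma (3.4)(2) is a nonzero multiple of 1. Hence $t$ embeds $\mathbb H^1(\mathbb T_1)$ in $\mathbb H^1(\mathcal K_{n-2}\otimes\mathbb T_1)$.

Take $m=n-1$ and $j=0$ in (4.4.1). On the subspace $\mathbb H^1(\mathbb T_1)$, the last map is induced by $\pm e$. By Serre duality, it is, up to sign, the transpose of the multiplication map
$$\mu\colon H^0(\omega)\otimes H^0(\Omega_C\otimes\omega)\to H^0(\Omega_C\otimes\omega^2).$$
Proposition (3.5) therefore yields
$$\dim T^1(C^{[n]})\ge\dim T^1(C)+\dim\operatorname{Coker}\mu.$$

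It remains to show that $\mu$ is not surjective. Let $x$ be a separating node. By the residue theorem, every section of $\omega$ vanishes at $x$. So every section in the image of $\mu$ vanishes in the fiber at $x$.

On the other hand, $\Omega_C\otimes\omega^2$ modulo torsion is $\nu_*(\omega_{\tilde C}\otimes\nu^*\omega^2)$. Take a component of $\tilde C$ of genus $h$ with $k$ points over nodes. On it, $\omega_{\tilde C}\otimes\nu^*\omega^2$ has degree $6h-6+2k$, which is at least $2h$ by stability. So this invertible sheaf has a section that does not vanish at a given point over $x$. That section lifts to $\Omega_C\otimes\omega^2$, because the torsion has finite support. The lift is not in the image of $\mu$. Thus (2) holds. ∎
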